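\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Perfect mappings, Hausdorff rank and dimension]{On perfect mappings of $\sigma$-compact spaces, Hausdorff rank and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff rank of a completely metrizable $\sigma$-compact space records its position in the difference hierarchy. We prove that, for every countable ordinal $\alpha$, each space of rank $\alpha$ has a perfect image whose compact subsets have transfinite dimension $\Ind \leq \alpha$, and that this bound is optimal. For a semialgebraic set, the least dimension of a perfect image equals the rank. We also construct a countable-dimensional $\sigma$-compact space whose compact subsets have $\Ind \leq \omega$, although neither the space nor any of its non-one-point closed images has transfinite dimension $\ind$. These results answer two questions of E.~Pol and R.~Pol.
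\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are separable and metrizable, and all maps are continuous. A map is perfect if it is closed and has compact fibers. The small and large transfinite inductive dimensions are denoted by $\ind$ and $\Ind$. When one of them is not defined, we give it the value $\infty$, which exceeds all ordinals.

Whatever its dimension, a compact space maps perfectly onto a point, and a locally compact space maps perfectly into a half-line. For $\sigma$-compact spaces there is no such bound. E.~Pol and R.~Pol \cite{PP} proved that no countable ordinal bounds the dimension $\ind$ of the compact sets in a non-one-point closed image of a remainder of the Hilbert space $l_2$. For each $\alpha<\omega_1$ they also found a $\sigma$-compact space with $\ind<\infty$ all of whose non-one-point closed images contain a compact set with $\ind\geq\alpha$. This solved Problem 7.19 of \cite{EnPo}.

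Such spaces cannot be completely metrizable, and the behaviour of complete $\sigma$-compact spaces under perfect maps remained unclear. The paper \cite{PP}, which recalls Isbell's call for a study of perfect maps and dimension (\cite{Is}, p.~119), ends with two questions.

\smallskip
(Q1) (\cite{PP}, 5.5) Consider the spaces which become empty after the largest open locally compact subset is removed $n$ times. Let $d(n)$ be the least number such that each of them has a perfect image of dimension at most $d(n)$. It is shown in \cite{PP} that $d(n)\leq 2n-1$. Is the sequence $d(n)$ bounded?

\smallskip
(Q2) (\cite{PP}, 5.3) Can a countable-dimensional $\sigma$-compact space have $\ind=\infty$ while the dimensions $\ind$ of its compact subsets are bounded by a countable ordinal?

\smallskip
We shall answer both questions, with optimal bounds.

The residues of a space $X$ are defined as follows: $X^{(0)}=X$, the set $X^{(\xi+1)}$ consists of the points at which $X^{(\xi)}$ is not locally compact, and intersections are taken at limit ordinals. If $\xi=\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n<\omega$, we write $2\xi=\lambda+2n$. We call the ordinals $2\xi$ even and the ordinals $2\xi+1$ odd. The \emph{Hausdorff rank} $r(X)$ is the least ordinal $\alpha$ such that either
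\begin{itemize}
\item $\alpha=2\xi$ and $X^{(\xi)}$ is compact, or
\item $\alpha=2\xi+1$ and $X^{(\xi)}$ is locally compact.
\end{itemize}
The rank exists precisely for completely metrizable $\sigma$-compact spaces, cf.~2.2. The spaces in (Q1) are those with $r(X)\leq 2n-1$.

\begin{thm}
Let $\alpha$ be a countable ordinal.

{\rm (A)} Every space $X$ with $r(X)\leq\alpha$ has a perfect image $Y$ such that $\ind Y<\infty$ and $\Ind K\leq\alpha$ for all compact $K\subset Y$.

{\rm (B)} There is a countable-dimensional space $X_\alpha$ with $r(X_\alpha)=\alpha$ such that every perfect image of $X_\alpha$ contains a compact set $K$ with $\Ind K\geq\alpha$. If $\alpha$ is finite, then $\dim X_\alpha=\alpha$.
\end{thm}

The main point is (B). For finite odd $\alpha$, part (A) is the estimate from \cite{PP} quoted in (Q1).

\begin{cor}
We have $d(n)=2n-1$ for all $n\geq 1$. Moreover, for each $\alpha<\omega_1$ there is a completely metrizable $\sigma$-compact space with $\ind<\infty$ all of whose perfect images contain a compact set with $\ind\geq\alpha$.
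\end{cor}

An individual space of large rank may be zero-dimensional. For geometrically tame spaces, however, the rank gives the exact answer.

\begin{thm}
Let $X$ be a nonempty semialgebraic set or, more generally, a nonempty space homeomorphic to a union of open simplices of a finite simplicial complex. Then the least dimension of a perfect image of $X$ is $r(X)$.
\end{thm}

For a bounded semialgebraic set $X$, the rank is the largest $m$ with $\partial^m X\neq\emptyset$, where $\partial A=\overline A\setminus A$.

The next theorem answers (Q2). The earlier example in \cite{PP}, 5.3, is an absolute $G_{\delta\sigma}$-set which is not $\sigma$-compact.

\begin{thm}
There is a set $H\subset l_2$, the union of countably many pairwise disjoint finite-dimensional topological cubes, such that

{\rm (i)} $\Ind K\leq\omega$ for every compact $K\subset H$,

{\rm (ii)} every $G_\delta$-set in $l_2$ containing $H$ is homeomorphic to $l_2$,

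{\rm (iii)} if $L$ is a non-one-point closed image of $H$, then every completion of $L$ contains a strongly infinite-dimensional compactum, and so $\ind L=\infty$.
\end{thm}

Thus $H$ shares with the remainders of $l_2$ the property that no non-one-point closed image has transfinite dimension, but it has none of their large compact subsets. In fact, the bound in (i) puts no restriction on the dimension $\ind$ of a $\sigma$-compact space.

\begin{thm}
For every $\alpha<\omega_1$ there is a $\sigma$-compact space with $\ind=\alpha$ all of whose compact subsets have $\Ind\leq\omega$.
\end{thm}

The bound $\omega$ in Theorems 1.4 and 1.5 cannot be lowered, cf.~6.1. The proofs are geometric and do not use the theory of analytic sets, on which the main theorems of \cite{PP} rest.

\section{Some background}

\subsection{Transfinite dimensions.}
We put $I=[0,1]$ and $\ind\emptyset=\Ind\emptyset=-1$. The following facts can be found in \cite{E2}, Sections 7.1 and 7.2.

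We have $\ind\leq\Ind$. The dimension $\ind$ is monotone for all subspaces, and $\Ind$ is monotone for closed subspaces. If $\alpha\leq\ind X<\infty$, then some closed subspace of $X$ has $\ind=\alpha$. A space has $\ind<\infty$ if and only if it has a countable-dimensional completion. For a compact $K$ with $\ind K<\infty$, Levshenko's inequality states that $\Ind K\leq\omega\cdot\ind K$.

Smirnov's compacta are defined as follows: $S_0$ is a point, $S_{\beta+1}=S_\beta\times I$, and for limit $\lambda$ the space $S_\lambda$ is the one-point compactification of the topological sum of the $S_\beta$, $\beta<\lambda$. The ordinals $\ind S_\beta$ are unbounded in $\omega_1$.

We shall use two facts about a closed subspace $M$ of a space $X$ and disjoint closed sets $A,B\subset X$, cf.~\cite{E2}, 1.2.9 and 1.5.13.
\begin{itemize}
\item If $N$ is a partition in $M$ between $A\cap M$ and $B\cap M$, then some partition $L$ in $X$ between $A$ and $B$ satisfies $L\cap M\subset N$.
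\item If $\dim M\leq n$, where $n\geq0$, then some partition $L$ in $X$ between $A$ and $B$ satisfies $\dim(L\cap M)\leq n-1$.
\end{itemize}

We also need Luxemburg's enlargement theorem: \emph{if $X\subset M$ and $\ind X=\alpha<\infty$, then $X$ lies in a $G_\delta$-set $G\subset M$ with $\ind G=\alpha$.} Let us recall the inductive argument. Take countably many open sets $U_i\subset M$ which form a base at the points of $X$ and satisfy $\ind(X\cap\Fr U_i)<\alpha$. Enlarge $X\cap\Fr U_i$ to a $G_\delta$-set $G_i\subset\Fr U_i$ of the same dimension. Then let $G$ consist of the points outside $\bigcup_i(\Fr U_i\setminus G_i)$ which belong to sets $U_i$ of arbitrarily small diameter.

\subsection{Residues and the difference hierarchy.}
The following description goes back to Hausdorff, cf.~\cite{Ku}, \S12. Let $Z$ be a compactification of $X$ and put
\[
C_{2\xi}=\overline{X^{(\xi)}},\qquad C_{2\xi+1}=\overline{C_{2\xi}\setminus X},
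\]
with closures taken in $Z$. The points of local compactness of $X^{(\xi)}$ form the interior of $X^{(\xi)}$ in $C_{2\xi}$. Hence
\[
X\cap C_{2\xi}=X^{(\xi)},\qquad C_{2\xi}\setminus C_{2\xi+1}=X^{(\xi)}\setminus X^{(\xi+1)}.
\]
It follows that the compact sets $C_\beta$ decrease, and that $r(X)\leq\alpha$ if and only if $C_{\alpha+1}=\emptyset$. In that case
\[
X=\bigcup_\xi\,(C_{2\xi}\setminus C_{2\xi+1}).
\]
Both $X$ and $Z\setminus X$ are then countable unions of locally closed sets, so $X$ is $\sigma$-compact and completely metrizable. Conversely, by the Baire theorem, the residues of a completely metrizable $\sigma$-compact space decrease strictly until they vanish, which happens at a countable stage.

\subsection{Perfect and closed maps.}
Perfect maps need not be surjective. Their compositions and their restrictions to closed sets are perfect, and preimages of compact sets under them are compact. Perfect images of completely metrizable spaces are completely metrizable. If $Z$ is compact, $g:Z\to W$ is a map and $Y\subset W$, then $g:g^{-1}(Y)\to Y$ is perfect.

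We shall use two results of Va\u{\i}n\v{s}te\u{\i}n, cf.~\cite{E1}, 4.4.16 and 4.5.13(d). The first says that the fibers of a closed map have compact boundaries. Consequently, as in \cite{PP}, 2.3, \emph{if the complement of every compact set in $X$ is connected, then every non-constant closed map on $X$ is perfect.} Indeed, no fiber can have interior points, since its boundary would then separate $X$.

The second concerns a perfect surjection $f:X\to L$ between subspaces of completely metrizable spaces $X^\star$ and $L^\star$. It says that $f$ extends to a perfect map of a $G_\delta$-subset of $X^\star$ onto a subspace of $L^\star$.

\subsection{The Hilbert space.}
A closed set $F\subset l_2$ is a $Z$-set if, for every $n$, each map $I^n\to l_2$ is a uniform limit of maps into $l_2\setminus F$. Compact sets in $l_2$ are $Z$-sets. By theorems of Anderson, $l_2$ is homeomorphic to $\bbR^{\bbN}$, and the complement in $l_2$ of a countable union of $Z$-sets is homeomorphic to $l_2$, cf.~\cite{An}, \cite{BP}.

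A compactum is strongly infinite-dimensional if it has a sequence of pairs of disjoint closed sets such that any partitions between these pairs have a common point. Such a compactum is not countable-dimensional. The next fact is known, cf.~\cite{PP}, 5.1, and the reference given there. We include a proof, since a similar choice of cubes is used in section 3.

\begin{lem}
Every perfect image of $\bbR^{\bbN}$ contains a strongly infinite-dimensional compactum.
\end{lem}

\begin{proof}
Let $f$ be a perfect map on $\bbR^{\bbN}$, let $e_n$ be the unit vectors, and let $T_n=\{x:x_i=0\text{ for }i<n\}$. Put $P_0=\{0\}$ and $n_1=1$.

Suppose that a compact set $P_{k-1}$ and an index $n_k$ are given. Since $f^{-1}(f(P_{k-1}))$ is compact, there is $b_k>0$ such that $P_{k-1}$ and $P_{k-1}+b_ke_{n_k}$ have disjoint images. Every neighbourhood of $0$ contains some $T_n$, so for some $n_{k+1}>n_k$ the images remain disjoint after $T_{n_{k+1}}$ is added to both sets. Put $P_k=P_{k-1}+[0,b_k]e_{n_k}$.

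The closure $P$ of $\bigcup_kP_k$ is a Hilbert cube whose opposite faces have disjoint images. Partitions in $f(P)$ between these images pull back to partitions between the opposite faces of $P$, and hence have a common point.
\end{proof}

\section{Proof of Theorem 1.1}

\subsection{The upper bound.}
Let $r(X)\leq\alpha$, and let $Z$ and $C_\beta$ be as in 2.2. As in \cite{PP}, 5.5, the map will be built from the distances to the sets $C_\beta$. We rescale these distances to control the dimension.

Choose distinct positive integers $k(\beta)$ for $1\leq\beta\leq\alpha$, and put
\[
g_\beta(z)=\min\{1,\ k(\beta)\dist(z,C_\beta)\},\tag{1}
\]
with $g_\beta=1$ if $C_\beta=\emptyset$. Let $g=(g_\beta):Z\to I^{[1,\alpha]}$ and $Y=g(X)$. The point $g(z)$ determines which sets $C_\beta$ contain $z$, and therefore whether $z\in X$. Thus $X=g^{-1}(Y)$, and $Y$ is a perfect image of $X$.

Let $Y_\beta=g(X\cap C_\beta)$. Then $Y_0=Y$, $Y_\beta=\{y\in Y:y_\beta=0\}$ for $1\leq\beta\leq\alpha$, and $Y_\beta=\emptyset$ for $\beta>\alpha$. These closed sets decrease. Since $g^{-1}(Y_\beta)=X\cap C_\beta$, the definition of the residues gives
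\[
Y_\lambda=\bigcap_{\beta<\lambda}Y_\beta\quad\text{for limit }\lambda.\tag{2}
\]
In the rest of 3.1, $\lambda$ and $\mu$ are zero or limit ordinals, and $n,m<\omega$. On $Y_\lambda$ all coordinates with $\beta\leq\lambda$ vanish. Hence
\[
\dim Y_\lambda\leq n\quad\text{if }\alpha\leq\lambda+n.\tag{3}
\]
Moreover,
\[
Y_\lambda\setminus Y_{\lambda+n}\ \text{ is locally finite-dimensional.}\tag{4}
\]
Indeed, by (3) we may assume that $0<\lambda+n\leq\alpha$. Fix $\varepsilon>0$. If $g_{\lambda+n}(z)>\varepsilon$, then the distance from $z$ to each nonempty $C_\beta$ with $\beta\geq\lambda+n$ exceeds $\varepsilon/k(\lambda+n)$. So $g_\beta(z)=1$ whenever $\beta\geq\lambda+n$ and $k(\beta)\geq k(\lambda+n)/\varepsilon$. Thus all but finitely many coordinates are constant on $\{y\in Y_\lambda:y_{\lambda+n}>\varepsilon\}$, which proves (4).

By (2), the sets in (4) cover $Y$. So $Y$ is countable-dimensional and completely metrizable, and hence $\ind Y<\infty$.

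In view of (3), it remains to check that
\[
\text{if $K\subset Y$ is compact and $\dim(K\cap Y_\lambda)\leq n$, then $\Ind K\leq\lambda+n$.}\tag{5}
\]
We use induction on $\lambda+n$. The case $\lambda=0$ is clear, so let $\lambda>0$. Any two disjoint closed sets in $K$ have a partition $L$ with $\dim(L\cap Y_\lambda)\leq n-1$. If $n>0$, the inductive assumption gives $\Ind L<\lambda+n$. If $n=0$, then by (2) and compactness $L$ misses some $Y_{\mu+m}$ with $\mu<\lambda$. By (4) the compact set $L\cap Y_\mu$ is finite-dimensional, and the inductive assumption gives $\Ind L<\mu+\omega\leq\lambda$. This proves (5), and with it part (A).

\subsection{The spaces $X_\alpha$.}
We follow the pattern of Smirnov's construction, but replace multiplication by $I$ alternately by multiplication by a half-line and by a metric cone. (Metric cones also appear in the upper estimate in \cite{PP}, 5.5.) Together with $X_\alpha$ we define closed sets
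\[
X_\alpha=X_\alpha[0]\supset X_\alpha[1]\supset\ldots,
\]
called tails, and for even $\alpha$ a point $v_\alpha\in X_\alpha$.

Let $X_0=X_0[c]=\{v_0\}$. If $\alpha$ is even, put
\[
X_{\alpha+1}=X_\alpha\times[0,\infty),\qquad X_{\alpha+1}[c]=X_\alpha\times[c,\infty).
\]
If $\alpha$ is odd, add a new point $v_{\alpha+1}$ to $X_\alpha\times[0,\infty)$ and put
\[
X_{\alpha+1}[c]=\{v_{\alpha+1}\}\cup\bigl(X_\alpha\times[c,\infty)\bigr).
\]
If $\alpha$ is a limit ordinal, fix $\alpha_0<\alpha_1<\ldots$ with supremum $\alpha$, add a new point $v_\alpha$ to the topological sum of the spaces $X_{\alpha_i}$, and put
\[
X_\alpha[c]=\{v_\alpha\}\cup\bigcup_{i\geq c}X_{\alpha_i}.
\]
In the last two cases, the complement of the new point is open and keeps its topology, and the tails are the basic neighbourhoods of the new point. Thus
\begin{enumerate}
\item[(6)] for even $\alpha$ the tails form a neighbourhood base at $v_\alpha$, and for odd $\alpha$ their intersection is empty.
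\end{enumerate}

These spaces are regular and second countable. Each is a countable union of finite-dimensional compacta, and $\dim X_\alpha=\alpha$ for finite $\alpha$.

Taking residues commutes with passing to open subspaces and with multiplication by $[0,\infty)$. By induction,
\[
X_{2\xi}^{(\xi)}\subset\{v_{2\xi}\}\quad\text{and}\quad X_{2\xi+1}^{(\xi)}\subset\{v_{2\xi}\}\times[0,\infty).
\]
Residues are closed sets, so $r(X_\alpha)\leq\alpha$.

\begin{lem}
Let $P$ be compact, let $f:X_{\alpha+1}\times P\to Y$ be perfect, and let $a\geq0$. Then there are $b>a$ and $c$ such that
\[
f\bigl(X_\alpha[c]\times\{a\}\times P\bigr)\cap f\bigl(X_\alpha[c]\times\{b\}\times P\bigr)=\emptyset.
\]
\end{lem}

\begin{proof}
Suppose that $\alpha$ is even, and let $D_t=f(\{v_\alpha\}\times\{t\}\times P)$. The set $f^{-1}(D_a)$ is compact, so its projection to $[0,\infty)$ is bounded. Hence $D_a\cap D_b=\emptyset$ for some $b>a$. Take disjoint neighbourhoods of $D_a$ and $D_b$. By (6) and the compactness of $P$, for large $c$ they contain the two sets in the assertion.

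Suppose that $\alpha$ is odd, and let $D=f(\{v_{\alpha+1}\}\times P)$. By (6), the closed sets $X_\alpha[c]\times\{a\}\times P$ decrease to the empty set. So one of them misses the compact set $f^{-1}(D)$. Its image $F$ is closed and disjoint from $D$. By (6) for $\alpha+1$ and the compactness of $P$, there is an integer $b>a$ such that $f(X_{\alpha+1}[b]\times P)$ misses $F$. Since $X_\alpha[c]\times\{b\}\subset X_{\alpha+1}[b]$, the assertion follows.
\end{proof}

\subsection{The lower bound.}
Let $(A_i,B_i)$, $1\leq i\leq m$, be pairs of disjoint closed sets in a compactum $L$. We call this family \emph{$\alpha$-essential} if
\[
\Ind(L_1\cap\ldots\cap L_m)\geq\alpha
\]
for all partitions $L_i$ in $L$ between $A_i$ and $B_i$. For $m=0$ this means that $\Ind L\geq\alpha$. We shall use the following observation.
\begin{enumerate}
\item[(7)] If a family of $m+1$ pairs is $\alpha$-essential, then its first $m$ pairs form an $(\alpha+1)$-essential family.
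\end{enumerate}
Indeed, suppose that $M=L_1\cap\ldots\cap L_m$ has $\Ind M\leq\alpha$. Then the traces on $M$ of the last pair have a partition $N$ in $M$ with $\Ind N<\alpha$. By 2.1 there is a partition $L_{m+1}$ in $L$ with $L_{m+1}\cap M\subset N$, which is a contradiction.

We strengthen (B) by adding a cube as a parameter, so that it can be proved by induction.

\begin{prop}
Let $(A_i,B_i)$, $1\leq i\leq m$, be the pairs of opposite faces of $I^m$, where $m\geq0$. Let $f:X_\alpha\times I^m\to Y$ be perfect, and suppose that for some $c$
\[
f(X_\alpha[c]\times A_i)\cap f(X_\alpha[c]\times B_i)=\emptyset\quad\text{for }1\leq i\leq m.\tag{8}
\]
Then there is a compact set $K\subset X_\alpha[c]$ such that the pairs $\bigl(f(K\times A_i),f(K\times B_i)\bigr)$ form an $\alpha$-essential family in $f(K\times I^m)$.
\end{prop}

\begin{proof}
We use induction on $\alpha$, for all $m$, $f$ and $c$ at once.

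For $\alpha=0$ take $K=X_0$. Partitions between the images of the faces pull back to partitions between the opposite faces of $I^m$, and these have a common point.

Assume the assertion for $\alpha$, and let $f$ and $c$ satisfy (8) for $\alpha+1$. Lemma 3.1, with $P=I^m$ and $a=c$, gives $b>c$ and $c'$ such that
\[
f\bigl(X_\alpha[c']\times\{c\}\times I^m\bigr)\cap f\bigl(X_\alpha[c']\times\{b\}\times I^m\bigr)=\emptyset.\tag{9}
\]
Regard $[c,b]\times I^m$ as an $(m+1)$-cube whose last pair of faces is $\{c\}\times I^m$, $\{b\}\times I^m$. The restriction of $f$ to the closed set $X_\alpha\times[c,b]\times I^m$ is perfect, and it satisfies (8) on the tail $X_\alpha[c']$. For the last pair of faces this is (9). For the other pairs it follows from the inclusion $X_\alpha\times[c,b]\subset X_{\alpha+1}[c]$. Let $K'\subset X_\alpha[c']$ be given by the inductive assumption. By (7), the set $K=K'\times[c,b]$ is as required.

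Finally, let $\alpha$ be a limit ordinal. For each $j\geq c$, apply the inductive assumption to the restriction of $f$ to $X_{\alpha_j}\times I^m$, and let $K_j\subset X_{\alpha_j}$ be the resulting compact set. The set
\[
K=\{v_\alpha\}\cup\bigcup_{j\geq c}K_j
\]
is compact and lies in $X_\alpha[c]$. Partitions in $f(K\times I^m)$ between $f(K\times A_i)$ and $f(K\times B_i)$ restrict to the corresponding partitions in each $f(K_j\times I^m)$. Their intersection therefore has $\Ind\geq\alpha_j$ for all $j\geq c$, and hence $\Ind\geq\alpha$.
\end{proof}

For $m=0$ condition (8) is vacuous. So every perfect image of $X_\alpha$ contains a compact set with $\Ind\geq\alpha$. Part (A) now excludes $r(X_\alpha)<\alpha$, and the proof of Theorem 1.1 is complete.

For finite $\alpha$, the $\sigma$-compact space $Y$ in (A) has $\dim Y\leq\alpha$ by the sum theorem. Taking $\alpha=2n-1$ we get $d(n)=2n-1$. For the second assertion of Corollary 1.2, take $X_{\omega\cdot\alpha}$. By Levshenko's inequality, a compactum with $\Ind\geq\omega\cdot\alpha$ has $\ind\geq\alpha$.

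\section{Proof of Theorem 1.3}

Every semialgebraic set is homeomorphic to a union of open simplices of a finite complex, cf.~\cite{BCR}, 9.2. So let $X$ be such a union, and let $C_j$ be the sets of 2.2 for the compactification $\overline X$.

Each $C_j$ is a subcomplex. It is the closure of $C_j\cap X$ when $j$ is even, and of $C_j\setminus X$ when $j$ is odd. Hence every open simplex of $C_j$ lies in the closure of an open simplex of $C_j$ which is contained in $X$ if $j$ is even, and disjoint from $X$ if $j$ is odd. If $C_m\neq\emptyset$, we can therefore choose successively open simplices $\sigma_m,\ldots,\sigma_0$ such that
\[
\sigma_j\subset C_j,\qquad\sigma_{j+1}\subset\overline{\sigma_j},\qquad\sigma_j\subset X\iff j\text{ is even}.\tag{1}
\]
Consecutive simplices are distinct, so $m\leq\dim X$. Thus $r(X)$ is finite, and we may take $m=r(X)$. By Theorem 1.1(A), $X$ has a perfect image of dimension at most $m$.

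For the opposite inequality we shall map $X_m$ perfectly into $X$. Let $Z'=C'_0\supset\ldots\supset C'_{m+1}=\emptyset$ be the sets of 2.2 for a compactification of $X_m$. Choose maps $t_j:Z'\to I$ with $t_j^{-1}(0)=C'_{j+1}$ for $0\leq j\leq m$. Let $b_j$ be the barycenter of $\sigma_j$, and put
\[
h(z)=\frac{t_0(z)b_0+\ldots+t_m(z)b_m}{t_0(z)+\ldots+t_m(z)}.\tag{2}
\]
If $z\in C'_i\setminus C'_{i+1}$, then $i$ is the least index with $t_i(z)>0$, and so $h(z)\in\sigma_i$. By (1) and 2.2, $h^{-1}(X)=X_m$. Hence $h:X_m\to X$ is perfect.

If $f:X\to Y$ is perfect, then $f(h(X_m))$ is a perfect image of $X_m$ contained in $Y$. By Theorem 1.1(B), $\dim Y\geq m$. This completes the proof.

\section{Proofs of Theorems 1.4 and 1.5}

By a \emph{small family} we mean a countable family of pairwise disjoint finite-dimensional topological cubes in a normed space, in which every $k$-dimensional cube has diameter less than $2^{-k}$. The first lemma below shows that the union of such a family has no large compact subsets. The second shows that its open neighbourhoods can nevertheless be large.

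\subsection{Two lemmas.}

\begin{lem}
If a compact set $K$ is contained in the union of a small family, then $\Ind K\leq\omega$.
\end{lem}

\begin{proof}
Given disjoint closed sets $A,B\subset K$, take open sets $U\supset A$ and $V\supset B$ in $K$ with $\dist(\overline U,\overline V)>2^{-n}$ for some $n$. Let $q:K\to T$ be the quotient map onto the zero-dimensional compactum of components of $K$. Put $F=q(\overline U)\cap q(\overline V)$.

By Sierpi\'nski's theorem (\cite{E1}, 6.1.27), a continuum covered by countably many pairwise disjoint closed sets lies in one of them. So each component of $K$ lies in a single cube of the family. If the component meets both $\overline U$ and $\overline V$, this cube has dimension less than $n$. By the sum theorem, $\dim q^{-1}(F)<n$.

The zero-dimensional space $T\setminus F$ is the union of disjoint open sets $T_0\supset q(\overline U)\setminus F$ and $T_1\supset q(\overline V)\setminus F$. The sets $U\cup q^{-1}(T_0)$ and $V\cup q^{-1}(T_1)$ are open and disjoint. The complement of their union is a partition between $A$ and $B$. It lies in $q^{-1}(F)$, so it is finite-dimensional.
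\end{proof}

The next proof uses the usual extension over skeleta, as in the theory of locally homotopy negligible sets, cf.~\cite{To}. It allows the admissible size of the cubes to depend on their dimension.

\begin{lem}
Let $M$ be a convex set in a normed space, $H\subset M$ and $n\geq0$. Suppose that
\begin{enumerate}
\item[(1)] for $k\leq n$, every map $I^k\to M$ whose image has diameter less than $2^{-k}$ is a uniform limit of maps into $H$.
\end{enumerate}
If $U\supset H$ is open in $M$, then every map $I^n\to M$ is a uniform limit of maps into $U$.
\end{lem}

\begin{proof}
Let $u:I^n\to M$ and $0<\varepsilon<2^{-n}$. Triangulate $I^n$ so that $\diam u(\sigma)<\varepsilon/3$ for each closed simplex $\sigma$. Let $V_\sigma$ be the open $\varepsilon/3$-neighbourhood in $M$ of the convex hull of $u(\sigma)$. The set $V_\sigma$ is convex and has diameter less than $\varepsilon$, and $V_\tau\subset V_\sigma$ for every face $\tau$ of $\sigma$.

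By induction over the skeleta, we define a map $w$ with $w(\sigma)\subset U\cap V_\sigma$ for all $\sigma$. For vertices this is possible because $H$ is dense in $M$, by (1).

Suppose that $w$ is defined on the boundary $\partial\sigma$. By convexity, $w|\partial\sigma$ extends to a map $\sigma\to V_\sigma$. Using (1), approximate this extension by a map $e:\sigma\to H$. If the approximation is close enough, then $e(\sigma)\subset U\cap V_\sigma$, and the segments $[w(x),e(x)]$, $x\in\partial\sigma$, lie in $U\cap V_\sigma$. Thus $w|\partial\sigma$ is null-homotopic in $U\cap V_\sigma$, and it extends over $\sigma$ with values in this set.

The resulting map $w:I^n\to U$ is $\varepsilon$-close to $u$.
\end{proof}

\subsection{Proof of Theorem 1.4.}
Let $\mathscr U_k$ be the open subset of the function space $C(I^k,l_2)$ consisting of the maps whose images have diameter less than $2^{-k}$. Choose a countable base of nonempty open sets in each $\mathscr U_k$, $k\geq0$, and list all their members as $\mathscr V_1,\mathscr V_2,\ldots$

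We pick inductively embeddings $e_j\in\mathscr V_j$ with pairwise disjoint images $D_j$. This is possible for two reasons. Embeddings are dense in $C(I^k,l_2)$. Also, a compact set $D$ can be moved off a compact set $D'$ by an arbitrarily small translation, since the compact set $D'-D$ has empty interior in $l_2$. Put
\[
H=\bigcup_jD_j.\tag{2}
\]

The cubes $D_j$ form a small family, so Lemma 5.1 gives (i).

Condition (1) holds for $M=l_2$ and all $n$. By Lemma 5.2, every closed set in $l_2$ disjoint from $H$ is a $Z$-set. The complement of a $G_\delta$-set containing $H$ is a countable union of such sets, and (ii) follows from 2.4.

To prove (iii), we first check that
\[
H\setminus P\ \text{ is connected for every compact }P\subset H.\tag{3}
\]
Otherwise $H\setminus P$ is covered by two disjoint nonempty open sets $W_0,W_1\subset l_2\setminus P$. By (ii), the $G_\delta$-set $W_0\cup W_1\cup P$ is homeomorphic to $l_2$. It is separated by the compact set $P$, which contradicts 2.4.

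Now let $f:H\to L$ be a non-constant closed surjection, and let $L^\star$ be a completion of $L$. By (3) and 2.3, the map $f$ is perfect, and it extends to a perfect map of a $G_\delta$-set $G\subset l_2$ onto a subspace of $L^\star$. By (ii), $G$ is homeomorphic to $\bbR^{\bbN}$. Lemma 2.1 yields a strongly infinite-dimensional compactum in $L^\star$. So no completion of $L$ is countable-dimensional, and $\ind L=\infty$ by 2.1.

\subsection{Proof of Theorem 1.5.}
Let $S$ be a Smirnov compactum with $\ind S\geq\alpha$, and let $S(x)$ be the component of $x$ in $S$. There are countably many components. We can place $S$ in $l_2$ so that
\begin{enumerate}
\item[(4)] each component is a convex finite-dimensional cube, and the set-valued map $x\mapsto S(x)$ is lower semicontinuous.
\end{enumerate}
Indeed, (4) is preserved under multiplication by $I$. At a limit step, we use homotheties and translations to arrange the earlier compacta in a disjoint sequence converging to a new point.

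For a component $C$ of $S$ put $M_C=C\times C\times I$, and let $M$ be the union of the sets $M_C$. The relation of lying in the same component is closed in $S\times S$. Hence $M$ is a countable-dimensional compactum, and $\ind M<\infty$.

If $\dim C=n$, then $M_C$ is a convex set of dimension $2n+1$. By general position, for $k\leq n$ every map $I^k\to M_C$ can be approximated by piecewise linear embeddings which miss a given compact polyhedron of dimension at most $n$. Proceeding as in 5.2, we obtain a small family in $M_C$ whose union $H_C$ satisfies (1) for $M_C$ and $n$.

The set $H'=\bigcup_CH_C$ is the union of a small family. So it is $\sigma$-compact, and its compact subsets have $\Ind\leq\omega$. Also $\ind H'\leq\ind M<\infty$. We claim that
\[
\text{every $G_\delta$-set $G$ in $M$ containing $H'$ contains a copy of $S$.}\tag{5}
\]

Let $\mathscr F$ be the space of all maps $u:S\to M$ with $u(C)\subset M_C$ for every component $C$, equipped with the supremum metric. It is complete, and it contains the map $x\mapsto(x,x,0)$.

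For each $C$, the restriction map $\mathscr F\to C(C,M_C)$ is open. To see this, let $u\in\mathscr F$, and let $w:C\to M_C$ be at distance less than $\varepsilon$ from $u|C$. By (4), the set-valued map
\[
x\mapsto\overline{\{y\in M_{S(x)}:\|y-u(x)\|<\varepsilon\}}
\]
is lower semicontinuous, and its values are nonempty closed convex sets in a Banach space. By Michael's theorem \cite{Mi}, a continuous selection of such a map given on a closed set extends to a continuous selection on the whole space. So $w$ extends to an element of $\mathscr F$ at distance at most $\varepsilon$ from $u$.

By Lemma 5.2, the maps into $G\cap M_C$ form a residual set in $C(C,M_C)$. By the classical embedding theorem, so do the embeddings, since $\dim M_C=2\dim C+1$. Preimages of residual sets under open maps are residual. The Baire theorem therefore gives $u\in\mathscr F$ which embeds every component $C$ in $G\cap M_C$. The sets $M_C$ are pairwise disjoint, so $u$ embeds $S$ in $G$. This proves (5).

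By the enlargement theorem in 2.1, we can choose $G$ in (5) with $\ind G=\ind H'$. Hence $\alpha\leq\ind S\leq\ind H'<\infty$. A closed subspace of $H'$ with $\ind=\alpha$ has the required properties.

\section{Comments}

\subsection{The bound $\omega$ is optimal.}
Suppose that all compact subsets of a $\sigma$-compact space $X$ are finite-dimensional. Then $X$ is locally finite-dimensional, and so $\ind X\leq\omega$.

Indeed, suppose that $x$ has no finite-dimensional neighbourhood. By the sum theorem, for each $n$ the $1/n$-ball about $x$ contains a compact set $K_n$ with $\dim K_n\geq n$. Then $\{x\}\cup\bigcup_nK_n$ is an infinite-dimensional compact set.

\subsection{Explicit examples for closed maps.}
Theorem 1.1 gives a direct construction of spaces as in Theorem 1.2 of \cite{PP}. Let $\beta$ be an even successor ordinal, so that $X_\beta$ is connected and non-compact. Let $E=(\bbQ\times\bbR)\cup(\bbR\times\bbQ)$. The $\sigma$-compact space $X_\beta\times E$ has $\ind<\infty$, since it lies in the complete countable-dimensional space $X_\beta\times\bbR^2$.

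For compact sets $A\subset X_\beta$ and $B\subset E$, the complement of $A\times B$ in $X_\beta\times E$ is connected and dense. Hence no compact set separates $X_\beta\times E$. By 2.3, every non-one-point closed image of this space is a perfect image. It therefore contains a compact set with $\Ind\geq\beta$.

\subsection{Two questions.}
Among the perfect images of the space in Corollary 1.2, choose one with the least dimension $\ind$. This shows that, for unboundedly many $\alpha<\omega_1$, there is a completely metrizable $\sigma$-compact space with $\ind=\alpha$ which has no perfect image of smaller dimension $\ind$. The spaces $X_n$ realize all finite values. We do not know whether every countable ordinal occurs in this way.

The space $H$ in Theorem 1.4 cannot be completely metrizable, by 2.1. We do not know whether the spaces in Theorem 1.5 can be chosen completely metrizable for all $\alpha$.

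\begin{thebibliography}{EnPo}

\bibitem[An]{An} R.~D. Anderson, \emph{Strongly negligible sets in Fr\'echet manifolds}, Bull. Amer. Math. Soc. 75 (1969), 64--67.

\bibitem[BP]{BP} C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{Selected Topics in Infinite-Dimensional Topology}, PWN, Warszawa, 1975.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem[E1]{E1} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem[E2]{E2} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem[EnPo]{EnPo} R.~Engelking and E.~Pol, \emph{Countable-dimensional spaces: a survey}, Dissertationes Math. 216 (1983), 1--41.

\bibitem[Is]{Is} J.~R. Isbell, \emph{Uniform Spaces}, Amer. Math. Soc., Providence, 1964.

\bibitem[Ku]{Ku} K.~Kuratowski, \emph{Topology}, Vol.~I, Academic Press, New York, 1966.

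\bibitem[Mi]{Mi} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. 63 (1956), 361--382.

\bibitem[PP]{PP} E.~Pol and R.~Pol, \emph{On closed mappings of $\sigma$-compact spaces and dimension}, Proc. Amer. Math. Soc. 147 (2019), 5009--5017. Section numbers refer to arXiv:1706.04398.

\bibitem[To]{To} H.~Toru\'nczyk, \emph{Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}, Fund. Math. 101 (1978), 93--110.

\end{thebibliography}

\end{document}
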